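# The boundary sine-Gordon theory: soliton reflection and tunnelling at one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** The soliton reflection matrix of the sine-Gordon model on a half-line is computed from the Lagrangian to one loop, for general values of the two boundary parameters. The classically forbidden entries are obtained from smooth complex-time solutions. A single formula covers all rapidities, including the threshold at which the reflected kink turns into an anti-kink. It agrees with the matrix conjectured by Ghoshal and Zamolodchikov, and determines both parameters of that matrix to order $\beta^0$.

## 1. Introduction

Field theories on a half-line are the natural setting for impurity and point-contact problems in one dimension [1]. The standard example having both solitons and an integrable boundary interaction is the sine-Gordon model. With the field rescaled by $\beta$ and the meson mass set to one, its Lagrangian is

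$$
\mathcal L=\frac1{\beta^2}\left\{\int_0^\infty\left[\tfrac12\phi_t^2-\tfrac12\phi_x^2-1+\cos\phi\right]dx+2M\cos\tfrac12\big(\phi(0,t)-\phi_0\big)\right\}. \tag{1.1}
$$

We write

$$
M\cos\tfrac12\phi_0=2\cosh\zeta\cos\eta,\qquad M\sin\tfrac12\phi_0=2\sinh\zeta\sin\eta, \tag{1.2}
$$

with $\zeta>0$ and $|\eta|<\pi/2$. Up to symmetries this covers every case except the borderlines $\phi_0=\pi$ and $\phi_0=0$, $M\le2$. The Dirichlet problem is the limit $\zeta\to\infty$.

Ghoshal and Zamolodchikov [2] proposed an exact matrix for the reflection of kinks and anti-kinks by solving the bootstrap equations. Saleur, Skorik and Warner [3] found the classical time delay for all $M$ and $\phi_0$, and matched the Dirichlet phase at order $1/\beta^2$. Their constant of integration came from counting quantum bound states, or from numerical integration. They noticed that the next order of the conjecture contains a factor $[\tanh(\frac\theta2-\frac{i\pi}4)]^{1/2}$ with no counterpart in the bulk, but did not derive that order. Kormos and Palla [4] extended the comparison at order $1/\beta^2$ to general boundary conditions.

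One-loop results exist for other quantities: the splitting of the two lowest static states [4], boundary breathers in the sinh-Gordon [5,6] and Neumann sine-Gordon [7] models, and the sinh-Gordon reflection factor [8]. The conjecture has also been tested against numerical spectra [9]. In the bulk, the one-loop soliton amplitude is due to Faddeev and Korepin [10] (see also [11]), and the classically forbidden one to Korepin [12]. To our knowledge neither calculation has been carried out for reflection from the boundary in (1.1).

We do both here, and the result is formula (3.3). Section 2 gives the classical action, the tunnelling solutions and the small fluctuations, all exactly. Section 3 quantizes them by the standard semi-classical rules, which we state where they are used. Its results are asymptotic expansions in the sense of [10,12,13], not theorems with error bounds. No input from the bootstrap enters the derivation.

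## 2. The classical solutions

In this section energies and actions are in units of $1/\beta^2$. The equations of motion are

$$
\phi_{tt}-\phi_{xx}=-\sin\phi,\qquad \phi_x\big|_{x=0}=M\sin\tfrac12(\phi-\phi_0)\big|_{x=0}. \tag{2.1}
$$

For a rapidity $\theta>0$ we abbreviate

$$
\begin{gathered}
z=\cosh\theta,\quad p=\sinh\theta,\quad u=\tanh\tfrac\theta2,\quad v=\tanh\theta,\quad C=\cosh\zeta,\quad c=\cos\eta,\\
s=\tanh\tfrac\zeta2\tan\tfrac\eta2,\qquad m_\pm=\tfrac12(C\pm1)(1\pm c).
\end{gathered} \tag{2.2}
$$

Note that $m_-=s^2m_+$, $\;m_++m_-=C+c$, $\;m_+-m_-=1+Cc$ and $2sm_+=\sinh\zeta\sin\eta$.

### 2.1. The τ-functions

We first recall the image solution of [3], shifted by $2\pi$ so that $\zeta$ and $\eta$ refer to the vacuum next to the wall. Hirota's solution [14] with rapidities $\theta,-\theta,0$ is then $\phi=4\arg(f+ig)$, where

$$
\begin{gathered}
f=X+Y+Z\,(u^{-2}-u^2d),\qquad g=Z\,(X+Y)-1+d,\\
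X=X_0e^{-zx-pt},\quad Y=Y_0e^{-zx+pt},\quad Z=se^{-x},\quad d=v^2XY .
\end{gathered} \tag{2.3}
$$

As in [3], the boundary condition is imposed through two linear forms at $x=0$:

$$
B_1=f_x+(z-m_-)f+sm_+g,\qquad B_2=g_x+(z+1-m_+)g+sm_+f. \tag{2.4}
$$

If both vanish, then $\phi_x=4(fg_x-gf_x)/(f^2+g^2)$ equals $2Cc\sin\frac\phi2-2\sinh\zeta\sin\eta\cos\frac\phi2$, as (2.1) requires.

The terms of (2.4) linear in $X$ and $Y$ cancel identically. With $D=v^2X_0Y_0$, the remaining terms of both forms vanish when

$$
D\,(m_++m_-u^2+z-1)=m_++m_-u^{-2}-(z+1), \tag{2.5}
$$

that is,

$$
D=u^{-2}\,\frac{(C-z)(z-c)}{(z+C)(z+c)}. \tag{2.6}
$$

The energy density of a Hirota solution is $4\partial_x^2\ln(f^2+g^2)$. Hence (2.4) gives the total energy $E_0+8z$, with $E_0=4(1-C-c)$.

### 2.2. The phase delay and the classical action

As $t\to\pm\infty$ at fixed $x$, the field tends to the ground state $\tan\frac\phi4=Z$. A soliton of charge $j=-\operatorname{sign}X_0$ comes in along $|X|=1$, and one of charge $j'=-\operatorname{sign}Y_0$ leaves along $|Y|=1$. By (2.6), $j'=j$ for $\theta<\zeta$ and $j'=-j$ for $\theta>\zeta$. The time delay is $a/p$, where

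$$
a=-\ln|X_0Y_0|=\ln\left[u^2v^2\,\frac{(z+C)(z+c)}{|z-C|\,(z-c)}\right]. \tag{2.7}
$$

We put $\mathcal A(\theta;\zeta,\eta)=\int_0^\theta a\,d\theta'$.

The reduced action of the reflection is

$$
w=\lim\left[\int dt\int_0^\infty\phi_t^2\,dx-8p\,(x_{\rm in}+x_{\rm out})\right], \tag{2.8}
$$

where $x_{\rm in}$ and $x_{\rm out}$ are the initial and final positions of the soliton. We claim that

$$
w_{jj'}=8\mathcal A+8\pi|\eta|+4\pi(j+j')\eta. \tag{2.9}
$$

The derivative of $w$ with respect to the energy is the time delay [15], so $\partial_\theta w=8a$. Only the constant is in question, and we fix it in three steps.

(i) Suppose that $j\eta<0$ and $\theta<\zeta$, so that the wall is repulsive. Then $X$, $Y$ and $Z(u^{-2}-u^2d)$ have the same sign, and $|X+Y|\le|f|$. Since $\phi_t=4p(Y-X)(Zf-g)/(f^2+g^2)$, we get $|\phi_t|\le4p\sqrt{1+s^2}$. As $\theta\to0$, the soliton turns round in a time of order $1/\theta$, at a distance $2\ln(1/\theta)+O(1)$ from the wall. Therefore $w\to0$, in agreement with (2.9).

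(ii) At fixed $\theta<\zeta$ the solution is analytic in $\eta$, and (2.8) converges exponentially. So $w_{jj}$ is analytic in $\eta$. From (2.7), $\partial_\eta\mathcal A=-2\arctan(p/\sin\eta)$, whence

$$
\partial_\eta(\mathcal A+\pi|\eta|)=2\arctan(\sin\eta/p).
$$

The right side of (2.9) is thus analytic as well, and the equality extends to $j\eta\ge0$.

(iii) At $\theta=\zeta$ we have $D=0$. Setting $Y_0=0$ gives two half-orbits, one for each incoming charge. Both tend as $t\to\infty$ to the static field $\phi_*$ with $f+ig=u^{-2}Z-i$. Setting $X_0=0$ gives their time reverses. As $\theta\to\zeta$ from either side, a reflection splits into two such half-orbits, joined by a long stay near $\phi_*$ that carries no action. Hence $w_{+-}=\frac12(w_{++}+w_{--})$ at $\theta=\zeta$, which completes the proof of (2.9).

For the attractive Dirichlet wall, (2.9) gives $w=8\pi\phi_0$ at $\theta=0$. This is the constant evaluated numerically in [3].

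### 2.3. Solutions in complex time

The other outgoing charge is reached by the device of [12]. Take $|X_0|=|Y_0|$. Let $t$ run along the real axis from $-\infty$ to $0$, then vertically to

$$
t_*=\frac{i\pi}{p}\,\operatorname{sign}(\theta-\zeta),
$$

and then horizontally to $t_*+\infty$. The shift by $t_*$ reverses the signs of $X$ and $Y$. The solution is therefore real on the last leg, and the outgoing charge is reversed. We must check that $f^2+g^2\ne0$ on the vertical leg, for all $x\ge0$.

For $\theta<\zeta$, the sum $X+Y$ is real there, and so are $f$ and $g$. We have

$$
g-Zf=d\,(1+u^2Z^2)-(1+u^{-2}Z^2).
$$

At $x=0$, (2.5) shows that this equals $-[z+1+(z-1)D]/m_+<0$. It stays negative for $x>0$, because the first term decays at least as fast as $e^{-2zx}$ and the second no faster than $e^{-2x}$. Thus $f$ and $g$ never vanish together, and the vertical leg is a real, smooth Euclidean solution.

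For $\theta>\zeta$, the sum $X+Y$ is imaginary. Eliminating it between the real and imaginary parts of $f\pm ig=0$ leaves

$$
Z\,(1-u^2)(u^{-2}+d)=0.
$$

This is impossible for $\eta\neq0$, since (2.6) gives $0>d\ge D>-u^{-2}$. The case $\eta=0$ is understood as a limit.

The time delay now has the extra term $t_*$, so $\partial_\theta w$ has the extra term $8pt_*$. As $\theta\to\zeta$, the field on the vertical leg tends to $\phi_*$ and contributes nothing to the action. A forbidden reflection therefore has the action (2.9) plus

$$
8\pi i\,|\theta-\zeta|. \tag{2.10}
$$

### 2.4. Small fluctuations

Following [13], we add a fourth soliton of infinitesimal amplitude and rapidity $\frac{i\pi}2-\alpha$. Put $k=\sinh\alpha$, $\omega=\cosh\alpha$ and $q=ik$. The Hirota interaction factors, which are $\tanh^2$ of half the rapidity differences, produce the substitution

$$
X\to e^{i\Delta/2}\frac{q+z}{q-z}X,\quad Y\to e^{-i\Delta/2}\frac{q+z}{q-z}Y,\quad Z\to\frac{q+1}{q-1}Z,\qquad \Delta(k)=4\arctan\frac p\omega. \tag{2.11}
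$$

Let $f_k,g_k$ be the result of making this substitution in $f,g$. The variation is $(\delta f,\delta g)=e^{ikx-i\omega t}(-g_k,f_k)$, and it gives the solution

$$
\psi_k=e^{ikx-i\omega t}\,\frac{ff_k+gg_k}{f^2+g^2}
$$

of the linearized bulk equation.

We show in Appendix A that $\Psi_k=\psi_{-k}+r\psi_k$ obeys the linearized boundary condition when

$$
r=R_b\left(\frac{k+iz}{k-iz}\right)^2,\qquad R_b=\frac{(k+i)(k-ic)(k-iC)}{(k-i)(k+ic)(k+iC)}. \tag{2.12}
$$

Here $R_b$ is the meson reflection factor of the ground state [4]. The sinh-Gordon analogue of $r$ was found by computer algebra in [6].

Beyond the soliton, $\Psi_k\simeq e^{-i\omega t}(e^{-ikx}+re^{ikx})$ at all times. Between the wall and the soliton, far from both,

$$
\Psi_k\simeq e^{\pm i\Delta/2}\,\frac{k+iz}{k-iz}\,e^{-i\omega t}\left(e^{-ikx}+R_be^{ikx}\right), \tag{2.13}
$$

with the upper sign before the collision and the lower sign after it. The collision thus multiplies this standing wave by $e^{-i\Delta}$ and produces no other frequency. The same holds on the contours of section 2.3, where the denominator of $\psi_k$ does not vanish.

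### 2.5. Boundary breather solutions

For $\theta=iy$ with $0<y<|\eta|$, (2.6) gives $X_0Y_0>0$. With $X_0=Y_0$, the solution (2.3) is a real breather bound to the wall, of energy $E_0+8\cos y$ and period $T=2\pi/\sin y$. It becomes static at $y=|\eta|$. Integrating $dW=T\,dE$ from there, we find the reduced action per period

$$
W=16\pi(|\eta|-y). \tag{2.14}
$$

The modes $\Psi_k$ remain valid, and are $e^{-i\omega t}$ times periodic functions of $t$.

## 3. The semi-classical analysis

We begin with the conjecture and with the formula to be derived. Put $\lambda=8\pi/\beta^2-1$. The amplitudes of [2], in the parametrization of [16], are

$$
\begin{aligned}
P^{\rm GZ}_\pm&=\left(\cosh\lambda\theta\,\cos\xi\,\cosh\vartheta\pm i\sinh\lambda\theta\,\sin\xi\,\sinh\vartheta\right)\rho,\\
Q^{\rm GZ}&=i\sinh\lambda\theta\,\cosh\lambda\theta\;\rho,\qquad\qquad
\rho=R_0(\theta)\,\frac{\sigma(\xi,\theta)}{\cos\xi}\,\frac{\sigma(i\vartheta,\theta)}{\cosh\vartheta}.
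\end{aligned} \tag{3.1}
$$

The amplitudes $P_\pm$ preserve the charge $j=\pm1$, and $Q$ reverses it. The functions $R_0$ and $\sigma$ are recalled in Appendix B.

Define

$$
\xi=(\lambda+1)\eta,\qquad\vartheta=(\lambda+1)\zeta,\qquad\epsilon=\frac{\lambda\theta-\vartheta}{\pi}. \tag{3.2}
$$

We shall find from (1.1) that, for $\theta>0$ and up to relative corrections that vanish with $\beta$,

$$
\boxed{\;P_\pm=\frac{-i\,e^{i\Theta\pm i\xi}}{\sqrt{1+e^{2\pi\epsilon}}},\qquad Q=\frac{e^{i\Theta}}{\sqrt{1+e^{-2\pi\epsilon}}}\;} \tag{3.3}
$$

where

$$
\begin{aligned}
\Theta&=|\xi|+\frac\lambda\pi\,\mathcal A\!\left(\theta;\frac\vartheta\lambda,\frac\xi\lambda\right)+\frac12\arctan\sinh\theta-\Phi(\epsilon),\\
\Phi(\epsilon)&=\arg\Gamma(\tfrac12+i\epsilon)+\epsilon-\epsilon\ln|\epsilon|.
\end{aligned} \tag{3.4}
$$

Our convention is that a reflected wave of momentum $P$ reads $e^{-iPx}+Ae^{iPx}$, with $A$ the amplitude and $x$ the position of the soliton.

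Appendix B shows that (3.1) equals $-1$ times (3.3), with relative error $O(1/\lambda)$. The bootstrap equations do not determine this overall sign.

### 3.1. The stability angles

Place a second wall at $x=L$, the image of the first under $x\to L-x$, $\phi\to2\pi-\phi$. Let a soliton bounce between the walls, with both reflections of the same type and amplitude $A$. Up to terms exponentially small in $L$, the orbit is obtained by joining a solution of section 2 to its image. It is periodic modulo $4\pi$ in $\phi$, with

$$
E=8z+2E_0,\qquad W=16pL+2w,\qquad T=\frac{2Lz}p+\frac{w'}{4p}, \tag{3.5}
$$

where $w'=\partial_\theta w$.

We use the rule of Dashen, Hasslacher and Neveu [13]. A WKB wave function whose transverse oscillators are in their ground state acquires, over one period, the factor

$$
\exp i\left(\frac W{\beta^2}-\Xi-\frac{\pi\mu}2\right),\qquad
\Xi=\frac12\sum_{n=1}^N\nu_n-\frac T2\sum_{n=0}^N\omega\!\left(\frac{\pi n}L\right)+\int H_{\rm ct}\,dt. \tag{3.6}
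$$

Here the $\nu_n$ are the stability angles, $H_{\rm ct}$ is the counterterm, and $N\to\infty$. The integer $\mu$ is constant along a continuous family of orbits. We have subtracted the zero-point energy of a free Neumann field.

The factor (3.6) must equal $e^{2iPL}A^2$. As in [12], we apply the same rule to complex orbits. We make the usual assumption that the family issuing from the top of the barrier, here that of section 2.3, remains the dominant one.

The mode $\Psi_k$ fits the second wall when $e^{2ikL}rR_b=1$, that is,

$$
2k_nL+\chi(k_n)=2\pi n,\qquad
\chi=4\left[\arctan\frac1k+\arctan\frac zk-\arctan\frac ck-\arctan\frac Ck\right]. \tag{3.7}
$$

The function $\chi$ vanishes at $k=0$ and $k=\infty$, and continues analytically to an odd function. At $k=0$ we have $r=-1$ and $\Psi_k\equiv0$, so the modes are those with $n\ge1$.

The place of $n=0$ is taken by the two solutions $\partial_t\phi$ and $\partial_E\phi$, and no mode is missing. Indeed, the modes are symplectically orthogonal, and for large $n$ they differ by $O(1/n)$ from the free Neumann modes with the same label. An independent system that is quadratically close to a basis is a basis, by Bari's theorem.

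By (2.13), the standing wave next to the left wall is multiplied by $e^{-i\Delta}$ in the collision at that wall. It is unaffected by the collision at the other wall. Hence

$$
\nu_n=T\omega(k_n)+\Delta(k_n). \tag{3.8}
$$

We renormalize as in [4,6]. The bulk cosine is normal ordered with the free propagator on the line. The boundary cosine is normal ordered with the Neumann propagator, which is twice as large at the wall. This removes the only divergence, which is of first order in the potential.

Put $k_*=\pi N/L$ and $\ell=\int_0^{k_*}dk/\omega$. The bulk variance of the free field is $\beta^2\ell/2\pi$, and so

$$
H_{\rm ct}=\frac\ell{8\pi}\,(2V+V_B).
$$

Here $V=\int(1-\cos\phi)\,dx$, and $V_B$ is the sum of the two boundary potentials, in the units of section 2.

The combination $2V+V_B$ is the response of the energy to a common rescaling of $M$ and the meson mass. Since $W$ is dimensionless, $\int(2V+V_B)\,dt=ET-L\,\partial_LW$. Therefore

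$$
\int H_{\rm ct}\,dt=\frac\ell\pi\big[(z+1-C-c)\,T-2pL\big]. \tag{3.9}
$$

### 3.2. The one-loop phase

We sum (3.8) by the Euler–Maclaurin formula, with the density $(2L+\chi')/2\pi$. The summand is even in $n$, so the only correction at the lower end is minus half the absent term $n=0$. The corrections at the upper end cancel against those of the free sum. Integrating the term in $T$ by parts gives, for $N\to\infty$ and large $L$,

$$
\Xi=-\frac T2-\frac T{4\pi}\int_0^{k_*}\!\chi\,\frac{k\,dk}\omega+\frac1{4\pi}\int_0^{k_*}\!\Delta\,(2L+\chi')\,dk-\frac{\Delta(0)}4+\int H_{\rm ct}\,dt. \tag{3.10}
$$

For $b$ real, or imaginary with $|b|<\pi/2$, define

$$
G(\theta,b)=\int_0^\theta\ln\left|\frac{\cosh\theta'+\cosh b}{\cosh\theta'-\cosh b}\right|d\theta'.
$$

For real $b$, factorizing the argument gives $G(\theta,b)=\frac12[G(\theta+b,0)+G(\theta-b,0)]$. In particular $G(\theta,\theta)=-\int_0^\theta\ln\tanh^2\theta'\,d\theta'$, so that

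$$
\mathcal A=G(\theta,\zeta)+G(\theta,i\eta)-G(\theta,0)-G(\theta,\theta). \tag{3.11}
$$

Three integrals are needed. Up to terms that vanish as $k_*\to\infty$, they are

$$
\begin{aligned}
\int_0^{k_*}\arctan\frac{\cosh b}k\;\frac{k\,dk}\omega&=(\ell+1)\cosh b-b\sinh b-\frac\pi2,\\
\int_0^{k_*}\arctan\frac p\omega\;dk&=(\ell+1)\,p-\theta z,\\
\int_0^\infty\arctan\frac p\omega\;\frac{\cosh b\;dk}{k^2+\cosh^2b}&=\frac12\left(1-\theta\partial_\theta-b\,\partial_b\right)G(\theta,b).
\end{aligned} \tag{3.12}
$$

All three follow from

$$
\int_0^\infty\frac{dk}{\omega\,(k^2+\cosh^2b)}=\frac b{\sinh b\cosh b}.
$$

The first is checked by differentiating in $b$, and vanishes at $b=i\pi/2$. The others are checked by differentiating in $\theta$, and vanish at $\theta=0$. In the third, the derivative of either side is $(\theta p\cosh b-bz\sinh b)/(z^2-\cosh^2b)$.

Insert (3.9) and (3.12) in (3.10), with $b=0,\theta,i\eta,\zeta$. All the terms in $\ell$ cancel, and there remains

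$$
\Xi=T\left[2e_b-\frac{z-\theta p}\pi\right]+\frac{2L}\pi(p-\theta z)+\frac2\pi(1-\mathcal D)\mathcal A-\arctan p, \tag{3.13}
$$

where

$$
\mathcal D=\theta\partial_\theta+\zeta\partial_\zeta+\eta\partial_\eta,\qquad
e_b=-\frac14-\frac1{2\pi}\left(1-C-c+\zeta\sinh\zeta-\eta\sin\eta\right).
$$

The same sum without the soliton, for which one drops the $z$-term of $\chi$ and keeps $n=0$, gives $2e_bT$. So $e_b$ is the one-loop energy of a wall. As a check, restore the energy $\frac18$ of a free Neumann wall. Then $E_0/\beta^2+e_b+\frac18$ is the expansion of Al. Zamolodchikov's boundary energy, given in [9].

The one-loop soliton mass is $m_s=8/\beta^2-1/\pi=\lambda/\pi$ [13]. We define the physical rapidity by writing the total energy as $m_s\cosh\theta+2(E_0/\beta^2+e_b)$. Passing to it from the classical rapidity adds $T(2e_b-z/\pi)$ to $W/\beta^2$, which cancels the same term in $\Xi$. Moreover $Tp-2Lz=w'/4$ by (3.5). It follows that

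$$
\frac W{\beta^2}-\Xi=2m_spL+2\delta,\qquad
\delta=\frac w{\beta^2}-\frac{\theta w'}{8\pi}+\frac1\pi(\mathcal D-1)\mathcal A+\frac12\arctan p. \tag{3.14}
$$

Thus $A$ is $e^{i\delta}$ times a constant phase, which we fix in section 3.3.

Substituting (2.9), and using $8/\beta^2=(\lambda+1)/\pi$, we obtain for an allowed reflection

$$
\delta_{jj'}=|\xi|+\frac{j+j'}2\,\xi+\frac\lambda\pi\mathcal A+\frac1\pi\left(\zeta\partial_\zeta+\eta\partial_\eta\right)\mathcal A+\frac12\arctan p. \tag{3.15}
$$

For $\theta\ne\zeta$, the two terms in $\mathcal A$ combine into $\frac\lambda\pi\mathcal A(\theta;\vartheta/\lambda,\xi/\lambda)$, up to $O(1/\lambda)$.

For a forbidden reflection, (2.10) adds to (3.15) the term

$$
i\operatorname{sign}(\theta-\zeta)\big[(\lambda+1)(\theta-\zeta)-\theta\big]=i\pi|\epsilon|. \tag{3.16}
$$

This gives the prefactor of the tunnelling amplitude as well as its exponent.

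### 3.3. The threshold

For each $j$, the allowed reflections $j\to j$ form a connected family, so their constant phase can be read off at $j\eta<0$, $\theta\to0$. There the soliton is slow, stays far from the wall, and is reflected adiabatically by a repulsive potential. In this limit $\delta\to0$, and ordinary WKB theory gives the factor $-i$ of a simple turning point. Hence

$$
P_j=-i\,e^{i\delta_{jj}}\qquad(\theta<\zeta). \tag{3.17}
$$

Near $\theta=\zeta$ the motion is governed by the static field $\phi_*$. Its fluctuations are the modes $\Psi_k$, which have real frequencies, and one further mode. That mode is tangent to the half-orbits and grows like $e^{t\sinh\zeta}$. So $\phi_*$ is a saddle with a single unstable direction. The relation between such an instability and a boundary resonance is discussed in [17].

For a field that is static or bound to the wall, the terms of (3.8) and (3.9) in $\Delta$ and $pL$ are absent. Then (3.13) reduces to

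$$
\Xi=T\left[2e_b-\frac{z-\theta p}\pi\right]. \tag{3.18}
$$

Setting $\theta=\zeta$, we find the height of the saddle above the ground state:

$$
E_*=\frac{8C}{\beta^2}-\frac{C-\zeta\sinh\zeta}\pi=m_s\cosh\frac\vartheta\lambda+O(\beta^2).
$$

The energy of the unstable oscillator, in units of its growth rate, is $(m_s\cosh\theta-E_*)/\sinh\zeta$. When this is of order one, it equals $\epsilon+O(\beta^2)$.

In this window the wave arrives along one half-orbit, is scattered by an inverted oscillator, and leaves along another half-orbit. Relative to WKB waves, the reflection and transmission amplitudes of the inverted oscillator are [18]

$$
\mathcal R=\frac{-i\,e^{-i\Phi(\epsilon)}}{\sqrt{1+e^{2\pi\epsilon}}},\qquad
\mathcal T=\frac{e^{-i\Phi(\epsilon)}}{\sqrt{1+e^{-2\pi\epsilon}}}. \tag{3.19}
$$

By time reversal, the incoming and outgoing half-orbits of charge $j$ contribute the same WKB phase $\gamma_j$. Therefore

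$$
P_\pm=e^{2i\gamma_\pm}\mathcal R,\qquad Q=e^{i(\gamma_++\gamma_-)}\mathcal T.
$$

Inside the window, $2\gamma_j$ is $\epsilon-\epsilon\ln|\epsilon|$ plus a linear function of $\epsilon$, and so is $\Theta+\Phi$. Matching to (3.17) as $\epsilon\to-\infty$ gives $2\gamma_\pm=\Theta+\Phi\pm\xi$ modulo $2\pi$. This leaves only the sign of $Q$, which is a choice of the relative sign of the kink and anti-kink states. We have obtained (3.3) in the window.

As $|\epsilon|\to\infty$ we have $\Phi\to0$. The pair $(\mathcal R,\mathcal T)$ behaves as $(-i,e^{\pi\epsilon})$ below the threshold and as $(-ie^{-\pi\epsilon},1)$ above it. These limits match (3.15) and (3.16) for the remaining families of orbits, and fix their constant phases. This establishes (3.3) for all $\theta>0$.

Two features of the result deserve comment.

(i) The term $\frac12\arctan\sinh\theta$ comes from $-\Delta(0)/4$ in (3.10). Since

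$$
e^{\frac i2\arctan\sinh\theta}=e^{i\pi/4}\left[\tanh\left(\frac\theta2-\frac{i\pi}4\right)\right]^{1/2},
$$

it is the factor noticed in [3]. It appears because the standing meson wave at $k=0$ vanishes, which removes half a mode from the zero-point sum.

(ii) The two parameters of (3.1) are measured separately, by $P_+/P_-=e^{2i\xi}$ and $|Q/P_\pm|=e^{\lambda\theta-\vartheta}$. Thus neither relation in (3.2) has a correction of order $\beta^0$, in agreement with [4,6,8,9]. The spectra computed in [4,6] involve only $\xi$, whereas here $\vartheta$ is also obtained directly.

### 3.4. Boundary bound states

The same sum quantizes the breathers of section 2.5. Insert (2.14) and (3.18), with $\theta=iy$, in (3.6), and define $y$ by writing the excitation energy as $m_s\cos y$. The harmonic limit $y\to|\eta|$ gives $\mu=2$. The quantization condition is then

$$
2(\lambda+1)(|\eta|-y)+2y=2\pi\left(n+\tfrac12\right).
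$$

The levels are therefore

$$
m_s\cos y_n,\qquad y_n=\frac{|\xi|-(n+\frac12)\pi}\lambda>0,\qquad n=0,1,\dots \tag{3.20}
$$

The $iy_n$ are the bound-state poles of (3.1) listed in [16]. The level $n=0$ is the one found in [4].

## 4. Conclusions

The whole soliton reflection matrix follows from the Lagrangian (1.1) to one loop, including its exponentially small entries. The singularity of the classical delay at $\theta=\zeta$ becomes a passage over a saddle, with probability $(1+e^{2\vartheta-2\lambda\theta})^{-1}$ for the charge to be reversed. The result agrees with the minimal solution of [2]. With the identification (3.2), any additional CDD factor would have to tend to $\pm1$ as $\beta\to0$.

The method does not reach rapidities of order $\beta^2$, where the soliton is no longer semi-classical. The borderline $\zeta=0$ also needs a separate treatment in the forbidden channel, since (3.1) then contains two exponentials of equal size. It would be interesting to examine these cases, and to extend the calculation to two loops.

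## Appendix A

We verify (2.12). Put

$$
h(q)=(q+c)(q+C),\qquad \mathcal N(q)=(q-1)(q-z)^2h(q),\qquad S=e^{i\Delta/2}X+e^{-i\Delta/2}Y.
$$

From (2.11),

$$
\begin{aligned}
\mathcal Nf_k&=h(q)\left[(q-1)(q^2-z^2)\,S+(q+1)\,Z\left(u^{-2}(q-z)^2-u^2d\,(q+z)^2\right)\right],\\
\mathcal Ng_k&=h(q)\left[(q+1)(q^2-z^2)\,ZS+(q-1)\left(d\,(q+z)^2-(q-z)^2\right)\right].
\end{aligned}
$$

Insert $e^{qx}(-g_k,f_k)$ in (2.4), and use $m_-=s^2m_+$ and $u^2=(z-1)/(z+1)$. The result is

$$
\mathcal NB_1=(q^2-z^2)\,h(q)\,[U_1-sU_0S],\qquad \mathcal NB_2=(q^2-z^2)\,h(q)\,[sU_2+U_0S],
$$

where

$$
\begin{aligned}
U_0&=q^2-(m_++m_-)\,q+m_+-m_--1=h(-q),\\
U_1&=(q-z)\left[q-1+\frac{2m_-}{z-1}\right]-D\,(q+z)\left[q-1-\frac{2m_-}{z+1}\right],\\
U_2&=(q-z)\,\frac{(z+1)(q+1)-2m_+}{z-1}-D\,(q+z)\,\frac{(z-1)(q+1)+2m_+}{z+1}.
\end{aligned}
$$

At $q=C$, the quadratics $U_1$ and $U_2$ equal $C-1$ and $C+1$, respectively, times

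$$
\frac{(C-z)(z-c)}{z-1}-D\,\frac{(z+C)(z+c)}{z+1},
$$

which vanishes by (2.6). Both $m_\pm$ and $D$ are symmetric in $C$ and $c$, so $U_1$ and $U_2$ also vanish at $q=c$. They are therefore constant multiples of $h(-q)$.

Since $\Delta$ is even in $k$, it follows that $\mathcal NB_1$ and $\mathcal NB_2$ are even in $q$. The combination $\mathcal N(q)\psi_k-\mathcal N(-q)\psi_{-k}$ thus satisfies the linearized boundary condition. This gives $r=-\mathcal N(q)/\mathcal N(-q)$, which is (2.12).

## Appendix B

We expand (3.1) at fixed $\zeta$ and $\eta$. The $\Gamma$-function products of [2] have the representations [3]

$$
\begin{aligned}
R_0&=\exp\left[-2i\int_0^\infty\frac{dt}t\,\sin\frac{2\theta t}\pi\;\frac{\sinh\frac{3t}2}{\sinh2t}\left(\sinh\frac t2\,\coth\frac t{2\lambda}-\cosh\frac t2\right)\right],\\
\frac{\sigma(x,\theta)}{\cos x}&=\frac1{\cos(x-i\lambda\theta)}\exp\left[i\int_0^\infty\frac{dt}t\,\sin\frac{\theta t}\pi\;\frac{\sinh\left(\frac12+\frac x{\pi\lambda}\right)t}{\cosh\frac t2\,\sinh\frac t{2\lambda}}\right].
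\end{aligned}
$$

The second converges for $-(\lambda+\frac12)\pi<\operatorname{Re}x<\frac\pi2$, and $\sigma$ is even in $x$. We use the standard transform

$$
\int_0^\infty\frac{dt}{t^2}\,\sin\frac{\theta t}\pi\;\frac{\sinh\left(\frac12-\frac b\pi\right)t}{\cosh\frac t2}=\frac{G(\theta,ib)}{2\pi},\qquad0\le b<\frac\pi2. \tag{B.1}
$$

We replace $\coth\frac t{2\lambda}$ and $1/\sinh\frac t{2\lambda}$ by $2\lambda/t$. Each error has the form

$$
\lambda^{-1}\int_0^\infty\sin(\kappa t)\,H(t)\,F(t/\lambda)\,dt,
$$

where $F$ is bounded and of bounded variation, and $H$ is a multiple of $e^{-bt}$, $b\ge0$, plus an integrable function. The integrable part contributes $O(1/\lambda)$. The other part contributes $O(1/\lambda\kappa)$, by an integration by parts.

For $R_0$ we use

$$
\frac{\sinh\frac{3t}2\sinh\frac t2}{\sinh2t}=\frac14\left(\tanh t+\tanh\frac t2\right),\qquad
\frac{\sinh\frac{3t}2\cosh\frac t2}{\sinh2t}=\frac12+\frac1{4\cosh t}.
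$$

Together with (B.1), these give

$$
R_0\simeq i\exp\left[-\frac{i\lambda}\pi\big(G(\theta,0)+G(\theta,\theta)\big)+\frac i2\arctan\sinh\theta\right]. \tag{B.2}
$$

Taking $x=-|\xi|$ gives

$$
\frac{\sigma(\xi,\theta)}{\cos\xi}\simeq2\exp\left[-\lambda\theta+i|\xi|+\frac{i\lambda}\pi\,G\!\left(\theta,\frac{i\xi}\lambda\right)\right]. \tag{B.3}
$$

For $x=i\vartheta$, write

$$
\frac{\sinh\left(\frac12+\frac{i\vartheta}{\pi\lambda}\right)t}{\cosh\frac t2}=\tanh\frac t2\,\cos\frac{\vartheta t}{\pi\lambda}+i\sin\frac{\vartheta t}{\pi\lambda}.
$$

The second term contributes $-\frac12\ln[\cosh(\lambda\theta+\vartheta)/\cosh(\lambda\theta-\vartheta)]$ to the exponent, exactly. The first term produces the frequencies $\kappa=(\theta\pm\vartheta/\lambda)/\pi$. The smaller one can vanish, so we keep its error term. By Binet's formula, that term is, up to $O(1/\lambda)$,

$$
\frac12\int_0^\infty\frac{dt}t\,\sin\epsilon t\left(\frac1{\sinh\frac t2}-\frac2t\right)=-\Phi(\epsilon).
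$$

Hence

$$
\frac{\sigma(i\vartheta,\theta)}{\cosh\vartheta}\simeq\frac2{\sqrt{e^{2\lambda\theta}+e^{2\vartheta}}}\exp\left[\frac{i\lambda}\pi\,G\!\left(\theta,\frac\vartheta\lambda\right)-i\Phi(\epsilon)\right]. \tag{B.4}
$$

Up to exponentially small corrections, the factors multiplying $\rho$ in (3.1) are $\frac14e^{\lambda\theta+\vartheta\pm i\xi}$ and $\frac i4e^{2\lambda\theta}$. Multiplying by (B.2)–(B.4) and using (3.11), we obtain $-P_\pm$ and $-Q$ of (3.3). The relative error is $O(1/\lambda)$, uniformly for $\theta$ bounded away from zero.
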